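\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\dual}{\operatorname{Dual}}
\newcommand{\shom}{\mathcal{H}\mathit{om}}

\begin{document}

\title{Hulls without husks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A coherent sheaf $F$ on a normal variety maps to a reflexive sheaf,
its double dual $F^{**}$. Koll\'ar \cite{Kol08} extended this operation
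to sheaves with arbitrary support. The {\it hull} $F^{[**]}$ is obtained
by discarding the lower dimensional torsion of $F$ and then enlarging the
result as much as possible in codimension $\geq 2$; see (\ref{field.defn}).

Given a family of sheaves, one would like to know when the hulls of its
members fit together into a flat family. For the members themselves the
answer is classical.

\begin{thm}[Flattening decomposition]\label{mumford.thm}
\cite[Lecture 8]{Mum66}, \cite[Sec.~4]{Nit05}
Let $S$ be a Noetherian scheme and $C$ a coherent sheaf on $\PP^n_S$.
To each polynomial $h$ corresponds a locally closed subscheme of $S$,
empty for all but finitely many $h$, through which a morphism $T\to S$
factors iff $C_T$ is flat over $T$ with Hilbert polynomial $h$.
\end{thm}

The main theorem of \cite{Kol08} says that hulls behave in the same way.
In moduli theory it is used to impose the condition that the sheaves
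$\omega^{[m]}$ commute with base change. A fuller statement is given in
(\ref{main.thm}).

\begin{thm}\label{intro.thm} \cite[Thm.~21]{Kol08}
Let $X$ be projective over a Noetherian scheme $S$. For every coherent
sheaf $F$ on $X$ there is a partition of $S$ into finitely many locally
closed subschemes $S_p$ with the following property. A morphism $T\to S$
factors through $\amalg_p S_p$ iff the hulls of the fibers of $F_T$ form
a flat family, in the sense of (\ref{family.defn}).
\end{thm}

The aim of this note is to deduce (\ref{intro.thm}) by applying
(\ref{mumford.thm}) twice. A finite projection reduces the problem to
sheaves of rank $r\geq 1$ on $\PP^n$. Over a field, such a sheaf satisfies
$$
F^{**}\cong \bigl(\wedge^{r-1}F\otimes(\wedge^rF)^*\bigr)^*.
$$
We show that the hulls form a flat family exactly when the two duals on
the right commute with base change. Each of these two conditions is the
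flatness of an explicit cokernel. The two duals on the left cannot be used
in this way (\ref{naive.exmp}).

The proof in \cite{Kol08} finds the hulls inside a larger moduli space,
that of quotient husks; see also \cite[Chap.~9]{Kol23}. It needs a
valuative criterion, a boundedness theorem, Quot and Hom schemes, a
quotient by a group action in the category of algebraic spaces, and a
study of the Hilbert polynomials of non-flat sheaves. A second proof, in
the appendix of \cite{Kol08} written with Lieblich, starts from the stack
of coherent sheaves. None of these is used here. Besides
(\ref{mumford.thm}), on which the first proof also relies, we need only
Noether normalization and elementary properties of flat and of reflexive
sheaves. On the other hand, we do not recover the moduli space of husks or
the results on non-projective morphisms.

Rank 1 cases of (\ref{intro.thm}) were studied in \cite{HK04, Hac04, AH11}.
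The work closest to ours is that of Lee and Nakayama \cite[Sec.~3]{LN18}.
They assume that $X\to S$ is flat with $S_2$ fibers and that $F$ is
reflexive and locally free in codimension 1 on each fiber. They then write
$F$ as the kernel of a map of vector bundles and apply (\ref{mumford.thm})
to its cokernel. Our (\ref{dual.lem}) is a form of their argument. The
formula that recovers a reflexive sheaf from its exterior powers is
classical, cf.\ \cite[1.10]{Har80} for rank 2, and finite push forwards of
husks appear in \cite[Lem.~7]{Kol08}. What seems to be new is
(\ref{key.prop}), which lets the cokernel argument handle arbitrary $X$
and $F$, with no assumption in codimension 0 or 1.

\medskip

{\it Conventions.} The scheme $S$ is Noetherian, while $T$ is arbitrary.
Coherent means finitely presented, and flat means flat over the base.
Subscripts, as in $F_T$ and $F_t$, denote base change, and
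$M^*:=\shom(M,\cO)$. Theorem \ref{mumford.thm} is often stated for
Noetherian $T$ only. The general case follows since flatness descends
along limits of affine schemes \cite[11.2.6]{EGA}.

\subsection*{Hulls}

\begin{defn}\label{field.defn} \cite[Def.~14]{Kol08}
Let $F$ be a coherent sheaf with $n$-dimensional support on a projective
scheme over a field. A map $q:F\to G$ to a quasi coherent sheaf is a
{\it tight husk} if
\begin{enumerate}
\item no nonzero local section of $G$ has support of dimension $<n$,
\item $\ker q$ is supported in dimension $\leq n-1$, and
\item $\coker q$ is supported in dimension $\leq n-2$.
\end{enumerate}
The {\it hull} $F\to F^{[**]}$ is the tight husk that contains all the
others. The hull of the zero sheaf is zero.
\end{defn}

\begin{defn}\label{family.defn}
Let $X\to T$ be projective and of finite presentation, and let $F$ be
coherent on $X$. A {\it hull} of $F$ is a map $q:F\to G$, with $G$
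coherent and flat over $T$, such that $q_t:F_t\to G_t$ is a hull for every
$t\in T$. In (\ref{compare.say}) we compare this with the wording of
\cite{Kol08}.
\end{defn}

\begin{say}[Finite projections]\label{proj.say}
Let $Y\to S$ be projective, $\cO_Y(1)$ relatively ample and $s\in S$ a
point with $\dim Y_s=n\geq 0$. Then, over some affine neighborhood $V$ of
$s$, there is a finite $V$-morphism
$$
\pi:Y_V\to \PP^n_V\quad\mbox{such that}\quad
\pi^*\cO(1)\cong \cO_{Y_V}(e)\ \mbox{ for some } e>0.
$$
Indeed, embed $Y_V$ using a power of $\cO_Y(1)$. By homogeneous prime
avoidance there are $n+1$ forms with no common zero on $Y_s$, and after
taking powers they have the same degree. Shrinking $V$, we can lift them
to forms with no common zero on $Y_V$. The morphism they define is proper
and affine, hence finite.
\end{say}

\begin{say}[Hulls over a field]\label{field.say}
Let $E$ be a coherent sheaf of positive rank on $\PP^n_k$. Its double dual
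consists of the rational sections that lie in $E/\tors E$ at all points of
codimension 1 \cite[VII, \S 4]{Bou}. So the tight husks of $E$ are the
sheaves between $E/\tors E$ and $E^{**}$, and the hull of $E$ is $E^{**}$.

Now let $F$ be as in (\ref{field.defn}), let $Y$ be the subscheme defined
by $\ann F$ and let $\pi:Y\to\PP^n_k$ be any finite morphism. By
(\ref{field.defn}.1) and (\ref{field.defn}.3), every tight husk of $F$ is
an $\cO_Y$-module. The functor $\pi_*$ is exact and preserves the
dimension of supports. Thus it identifies the tight husks of $F$ with
those tight husks of $\pi_*F$ that are stable under the action of
$\pi_*\cO_Y$ on rational sections. The largest one, $(\pi_*F)^{**}$, is
stable by functoriality. Hence $F$ has a hull, the hull is coherent, and a
map $q:F\to G$ of $\cO_Y$-modules is a hull iff $\pi_*q$ is one.
\end{say}

\subsection*{Duals}

\begin{defn}
A coherent sheaf $M$ on $\PP^n_T$ has a {\it universal dual} if the
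natural map $(M^*)_{T'}\to (M_{T'})^*$ is an isomorphism for every
$T'\to T$. This condition is local on $T$.
\end{defn}

\begin{lem}\label{dual.lem}
Let $S$ be quasi affine and $M$ a coherent sheaf on $\PP^n_S$. To each
polynomial $h$ corresponds a locally closed subscheme
$\dual_h(M)\subset S$, empty for all but finitely many $h$, such that the
following are equivalent for $T\to S$.
\begin{enumerate}
\item $T\to S$ factors through $\dual_h(M)$.
\item $M_T$ has a universal dual, and $(M_t)^*$ has Hilbert polynomial $h$
for all $t\in T$.
\end{enumerate}
When they hold, $(M_T)^*$ is coherent and flat.
\end{lem}

Proof. Choose a presentation $E_1\to E_0\to M\to 0$ where the $E_i$ are
finite sums of line bundles $\cO(a)$. Let $C:=\coker[E_0^*\to E_1^*]$ be
the transpose of $M$, in the sense of \cite{AB69}. For every $T\to S$ we
have an exact sequence
$$
0\to (M_T)^*\to (E_0^*)_T\to (E_1^*)_T\to C_T\to 0.
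$$
If $C_T$ is flat, then so are the image and the kernel of the middle map,
and the sequence stays exact after any base change. So $M_T$ has a
universal dual, which is flat.

Conversely, assume that $M_T$ has a universal dual. We may take
$T=\spec A$. The two middle terms begin an $A$-flat resolution of $C_T$,
so for every ideal $I\subset A$,
$$
\tor_1^A(C_T,A/I)=\coker\bigl[(M_T)^*\otimes_AA/I\to
(M_{\spec A/I})^*\bigr]=0.
$$
Thus $C_T$ is flat.

The Hilbert polynomials of $(M_t)^*$ and of $C_t$ differ by a fixed
polynomial. Hence the $\dual_h(M)$ are the subschemes that
(\ref{mumford.thm}) attaches to $C$, reindexed. Finally, $(M_T)^*$ is
coherent since it is obtained by base change from the dual over the
Noetherian scheme $\dual_h(M)$. \qed

\begin{exmp}\label{naive.exmp}
A sheaf that has a hull need not have a universal dual. On $\PP^3$ over
$k[u]$, let $F$ be the cokernel of
$(x_0,x_1,x_2,ux_3):\cO(-1)\to\cO^{4}$. It is flat with reflexive fibers,
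so it is its own hull. However, its transpose $C$ is supported at a single
closed point, and so $C$ is not flat.
\end{exmp}

\subsection*{Hulls on projective space}

\begin{say}[Reflexive families]\label{refl.say}
An open subset of $P:=\PP^n_T$ is {\it fiberwise dense} if it contains the
generic point of each fiber, and {\it big} if it contains all points of
codimension $\leq 1$ of each fiber. A {\it reflexive family} is a flat
coherent sheaf on $P$ with reflexive fibers, for instance a line bundle.
These notions are preserved by base change.

A reflexive family $N$ has the following standard properties, whose proofs
are recalled in (\ref{refl.pf}).
\begin{enumerate}
\item $N$ is locally free on a big open set.
\item For an open embedding $j:U\to P$, the map $N\to j_*j^*N$ is
injective if $U$ is fiberwise dense and bijective if $U$ is big. Hence the
same holds for $\shom(M,N)$, for any $M$.
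\item If $T$ is affine and every $N_t$ has rank $r$, then there is a line
bundle on $P$ that is isomorphic to $\wedge^rN$ over the open set where
$N$ is locally free.
\end{enumerate}
\end{say}

\begin{defn}
A map of coherent sheaves on $P$ is {\it tight} if it is surjective on a
big open set and bijective on a fiberwise dense open set. Base changes,
composites and exterior powers of tight maps are tight.
\end{defn}

\begin{lem}\label{tight.lem}
The following hold for coherent sheaves on $P$.
\begin{enumerate}
\item If $u:M\to M'$ is tight and $N$ is a reflexive family, then
$\shom(M',N)\to\shom(M,N)$ is an isomorphism.
\item If every $F_t$ has positive rank and $q:F\to G$ is a hull, then $G$
is a reflexive family and $q$ is tight. Such a hull is unique, up to a
unique isomorphism.
\end{enumerate}
\end{lem}

Proof. By (\ref{refl.say}.2), it is enough to check (1) on a big open set
where $u$ is onto. There, a local homomorphism $M\to N$ sends $\ker u$ to
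a subsheaf of $N$ that vanishes on a fiberwise dense open set. This
subsheaf is zero by (\ref{refl.say}.2), so the homomorphism factors
uniquely through $M'$.

In (2), the fibers $G_t=(F_t)^{**}$ are reflexive by (\ref{field.say}). By
the Nakayama lemma and (\ref{refl.say}.1), there is a big open set where
$q$ is onto and $G$ is locally free. On it, $\ker q$ is locally a direct
summand of $F$, so it is coherent and its fibers are the $\ker q_t$. By
the Nakayama lemma again, it vanishes near the generic point of each
fiber. Thus $q$ is tight, and uniqueness follows from (1). \qed

\medskip

The next result is the key step. For a coherent sheaf $F$ on $P$ and
$r\geq 1$, set
$$
D_r(F):=\wedge^{r-1}F\otimes(\wedge^rF)^*
$$
and define
$$
\theta_F:F\to D_r(F)^*\quad\mbox{by}\quad
\theta_F(v)(w\otimes\phi):=\phi(v\wedge w).
$$

\begin{prop}\label{key.prop}
Assume that every $F_t$ has rank $r\geq 1$ and that $F$ has a hull
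$q:F\to G$. Then
\begin{enumerate}
\item $\wedge^rF$ has a universal dual, with fibers $(\det G_t)^{-1}$,
\item $D_r(F)$ has a universal dual, and
\item $\theta_F$ is a hull.
\end{enumerate}
\end{prop}

Proof. The claims are local on $T$, so assume that $T$ is affine. Let $U$
be the big open set where $G$ is locally free. By (\ref{refl.say}.3) there
are a line bundle $L$ and an isomorphism $\wedge^rG|_U\cong L|_U$. By
(\ref{refl.say}.2), it extends to a map $\delta:\wedge^rG\to L$. The
composite $\delta\circ\wedge^rq:\wedge^rF\to L$ is tight, so by
(\ref{tight.lem}.1) its dual is an isomorphism
$$
L^{-1}\stackrel{\sim}{\longrightarrow}(\wedge^rF)^*.
\eqno{(\ref{key.prop}.4)}
$$
This identifies $D_r(F)^*$ with $\shom(\wedge^{r-1}F,L)$, and $\theta_F$
with the composite
$$
F\stackrel{q}{\longrightarrow} G
\stackrel{\alpha}{\longrightarrow}\shom(\wedge^{r-1}G,L)
\stackrel{\beta}{\longrightarrow}\shom(\wedge^{r-1}F,L),
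$$
where $\alpha(g)(w)=\delta(g\wedge w)$ and $\beta$ is induced by
$\wedge^{r-1}q$. Since $G|_U$ is locally free of rank $r$, the map $\alpha$
is an isomorphism on $U$, hence everywhere by (\ref{refl.say}.2). Since
$\wedge^{r-1}q$ is tight, $\beta$ is an isomorphism by
(\ref{tight.lem}.1). We obtain
$$
\beta\circ\alpha: G\stackrel{\sim}{\longrightarrow} D_r(F)^*,
\eqno{(\ref{key.prop}.5)}
$$
which proves (3).

We have used only that $G$ is a reflexive family, $q$ is tight, $U$ is
big, $G|_U$ is locally free of rank $r$ and $\delta|_U$ is an isomorphism.
All of this survives any base change $T'\to T$. Therefore the composites
$$
L^{-1}_{T'}\to \bigl((\wedge^rF)^*\bigr)_{T'}\to(\wedge^rF_{T'})^*
\quad\mbox{and}\quad
G_{T'}\to \bigl(D_r(F)^*\bigr)_{T'}\to \bigl(D_r(F)_{T'}\bigr)^*
$$
are isomorphisms, being the maps (\ref{key.prop}.4) and
(\ref{key.prop}.5) constructed over $T'$. In each composite the first
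arrow is an isomorphism, hence so is the second. This proves (1) and (2),
since $L_t$ agrees with $\wedge^rG_t$ in codimension 1 and so
$L_t\cong\det G_t$. \qed

\begin{cor}\label{pn.cor}
Let $S$ be affine and $F$ a coherent sheaf on $\PP^n_S$. To each
polynomial $p$ of degree $n$ corresponds a locally closed subscheme
$S_p\subset S$, empty for all but finitely many $p$, through which
$T\to S$ factors iff $F_T$ has a hull with Hilbert polynomial $p$.
\end{cor}

Proof. If $p$ is not the Hilbert polynomial of a sheaf on $\PP^n$ over
some field, set $S_p:=\emptyset$. Otherwise, by Riemann--Roch, the two top
coefficients of $p$ determine the rank $r\geq 1$ and the determinant
$\cO(d)$ of any such sheaf. (If $n=0$, take $d=0$.) Let $h$ be the Hilbert
polynomial of $\cO(-d)$ and set
$$
S':=\dual_h(\wedge^rF)\subset S\quad\mbox{and}\quad
S_p:=\dual_p\bigl(D_r(F_{S'})\bigr)\subset S'.
$$
Since $\wedge^rF_{S'}$ has a universal dual, $D_r(F_{S'})_T=D_r(F_T)$ for
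every $T\to S'$.

Assume that $F_T$ has a hull with Hilbert polynomial $p$. Then $T\to S$
factors through $S'$ by (\ref{key.prop}.1), and through $S_p$ by
(\ref{key.prop}.2--3).

Conversely, assume that $T\to S$ factors through $S_p$. By
(\ref{dual.lem}), $D_r(F_T)^*$ is coherent and flat with Hilbert
polynomial $p$, and the fiber of $\theta_{F_T}$ over $t\in T$ is
$\theta_{F_t}$. The sheaf $(\wedge^rF_t)^*$ has Hilbert polynomial $h$,
hence rank 1, so $F_t$ has rank $r$. Over a field a hull always exists, so
we can apply (\ref{key.prop}.3) over $\spec k(t)$ to see that
$\theta_{F_t}$ is a hull. Thus $\theta_{F_T}$ is a hull.

Finally, $\wedge^rF=0$ for $r\gg 0$. So, by (\ref{dual.lem}), only
finitely many pairs $(r,h)$ give a nonempty $S'$, and each of them gives
only finitely many nonempty $S_p$. \qed

\subsection*{The general case}

{\ }\medskip

Fix a projective morphism $f:X\to S$, a relatively ample line bundle
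$\cO_X(1)$ and a coherent sheaf $F$ on $X$. Let $Y\subset X$ be the
subscheme defined by $\ann F$.

\begin{lem}\label{push.lem}
Let $\pi:Y\to\PP^n_S$ be a finite $S$-morphism, and let $T\to S$ be such
that $\dim\supp F_t=n$ for all $t\in T$. Then $\pi_*$ identifies the hulls
of $F_T$ with the hulls of $E:=(\pi_*F)_T$. In particular, a hull of $F_T$
is unique, up to a unique isomorphism.
\end{lem}

Proof. The functor $\pi_*$ identifies coherent sheaves on $Y_T$ with
$\pi_*\cO_{Y_T}$-modules that are coherent on $\PP^n_T$. It commutes with
base change, and it preserves and reflects flatness. So, by
(\ref{field.say}), a map $q:F_T\to G$ of $\cO_{Y_T}$-modules is a hull iff
$\pi_*q$ is one. It remains to check that the hulls on both sides carry
the required module structures.

Let $q:F_T\to G$ be a hull on $X_T$. The subsheaf $(\ann F)\cdot G$ is
supported on $\supp\coker q$, which contains no associated point of any
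$G_t$. So this subsheaf is zero by (\ref{depth.lem}), and $G$ is an
$\cO_{Y_T}$-module.

Let $q':E\to H$ be a hull on $\PP^n_T$. By (\ref{tight.lem}), for every
local endomorphism $a$ of $E$ there is a unique local endomorphism
$\tilde a$ of $H$ with $\tilde a q'=q'a$. By uniqueness,
$a\mapsto\tilde a$ is a homomorphism of algebras. Thus $H$ has exactly one
$\pi_*\cO_{Y_T}$-module structure for which $q'$ is linear. \qed

\medskip

As in \cite{Kol08}, let ${\it Hull}(F)(T)$ have one element if $F_T$ has a
hull, and be empty otherwise.

\begin{thm}[Flattening decomposition for hulls]\label{main.thm}
To each polynomial $p$ corresponds a locally closed subscheme
$S_p\subset S$ such that the following hold.
\begin{enumerate}
\item $T\to S$ factors through $S_p$ iff $F_T$ has a hull with Hilbert
polynomial $p$. This hull is unique, up to a unique isomorphism.
\item Only finitely many $S_p$ are nonempty, and each point of $S$ lies in
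exactly one of them.
\item ${\rm Hull}(F):=\amalg_pS_p$ is a fine moduli space for
${\it Hull}(F)$. In particular, the functor is bounded and separated, and
${\rm Hull}(F)\to S$ is a locally closed decomposition.
\end{enumerate}
\end{thm}

Proof. For $p=0$ take $S_0:=S\setminus f(Y)$. Next fix $n\geq 0$ and
consider the polynomials $p$ of degree $n$. If $F_T$ has a hull with
Hilbert polynomial $p$, then $T$ maps into the set
$$
\Sigma_n:=\{s\in S:\dim Y_s=n\}.
$$
Like every subset of a Noetherian scheme, $\Sigma_n$ is quasi compact.
Cover it by finitely many affine open sets $V\subset S$, each with a
finite morphism $\pi:Y_V\to\PP^n_V$ as in (\ref{proj.say}).

For $T\to V$, by (\ref{push.lem}), $F_T$ has a hull with Hilbert
polynomial $p(m)$ iff $(\pi_*F_V)_T$ has a hull with Hilbert polynomial
$p(em)$. (Either condition forces $\dim\supp F_t=n$ for all $t$.) By
(\ref{pn.cor}), this holds iff $T\to V$ factors through a certain locally
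closed subscheme $V_p\subset V$. The first condition does not involve
$\pi$, so the $V_p$ agree on the overlaps and glue to a locally closed
subscheme $S_p$ of the union of the sets $V$. By the uniqueness in
(\ref{push.lem}), hulls that exist locally on $T$ also glue. This proves
(1).

Only finitely many $\Sigma_n$ are nonempty, and each $V$ contributes
finitely many polynomials by (\ref{pn.cor}). Applying (1) to
$T=\spec k(s)$, we see that $s\in S_p$ iff $p$ is the Hilbert polynomial
of $(F_s)^{[**]}$. This proves (2). The Hilbert polynomial of a flat
coherent sheaf is locally constant, so (3) follows from (1) and (2). \qed

\subsection*{Standard facts on flat sheaves}

{\ }\medskip

For completeness we prove the properties listed in (\ref{refl.say}). They
rest on the local criterion of flatness, in the following form
\cite[11.3.7]{EGA}. Let $X\to T$ be of finite presentation, $u:M\to N$ a
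map of coherent sheaves on $X$ with $N$ flat, and $x\in X_t$ a point at
which $u_t$ is injective. Then, in a neighborhood of $x$, the map $u$ is
injective and its cokernel is flat.

\begin{lem}\label{depth.lem}
{\rm (Cf.\ \cite[19.9.8]{EGA}, \cite[Sec.~3]{HK04}.)}
Let $X\to T$ be of finite presentation, $N$ a flat coherent sheaf on $X$
and $Z\subset X$ a closed subset with complement $j:U\to X$. Assume that
$N_t$ has depth $\geq c$ at every point of $Z\cap\supp N_t$, for all $t$.
Then $N\to j_*j^*N$ is injective if $c=1$ and bijective if $c=2$.
\end{lem}

Proof. We work near a point $z\in Z\cap\supp N_t$. By assumption, there
are local functions $a_1,\dots,a_c$ that vanish on $Z$ and form an
$N_t$-regular sequence at $z$. By the local criterion, they form an
$N$-regular sequence on a neighborhood of $z$. So, for every open set $W$
in this neighborhood, the restriction map
$$
H^0(W,N)\to H^0\bigl(W\setminus(a_1=\cdots=a_c=0),N\bigr)
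$$
is injective if $c=1$ and bijective if $c=2$. Apply this to $W$ and to
$W\setminus Z$. \qed

\begin{say}[Proof of (\ref{refl.say}.1--3)]\label{refl.pf}
A reflexive sheaf on $\PP^n_k$ has depth $\geq\min(2,c)$ at every point of
codimension $c$; in particular it is locally free in codimension 1
\cite[Sec.~1]{Har80}. So (\ref{refl.say}.2) follows from
(\ref{depth.lem}).

Let $N$ be any flat coherent sheaf on $P$. If $N_t$ is free at $x$, lift a
basis to a map $\cO^r\to N$ near $x$. It is surjective by the Nakayama
lemma and injective by the local criterion, so $N$ is free near $x$. This
gives (\ref{refl.say}.1).

The line bundle in (\ref{refl.say}.3) is the determinant of \cite{KM76}.
If $T$ is affine and Noetherian, resolve $N$ by vector bundles. The $n$th
syzygy is flat, and its fibers are locally free by Hilbert's syzygy
theorem, so it is locally free. Thus $N$ has a finite resolution
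$E_\bullet$ by vector bundles. The same holds over any affine $T$, since
$N$ is the base change of a flat sheaf over a Noetherian affine scheme
\cite[8.5.2, 11.2.6]{EGA}. The line bundle
$\bigotimes_i(\det E_i)^{(-1)^i}$ is isomorphic to $\wedge^rN$ over the
open set where $N$ is locally free. \qed
\end{say}

\subsection*{Appendix: Finiteness conventions}

{\ }\medskip

The following remarks are not used in the proof of (\ref{main.thm}).

\begin{say}[Comparison of definitions]\label{compare.say}
The wording of \cite[Def.~17]{Kol08} differs from (\ref{family.defn}) in
three respects. First, it fixes the dimension $n$ of $\supp F_t$. For us
$n$ is locally constant on $T$, as one must allow if ${\it Hull}(F)$ is to
be a sheaf. Second, it asks that $q$ be an isomorphism at the
$n$-dimensional points of each $\supp F_t$. This follows from
(\ref{family.defn}), because $\pi_*q$ is tight. Third, $G$ is at first only
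quasi coherent. Its coherence is stated in \cite[Lem.~18]{Kol08}, and is
part of the definition in \cite[Def.~33]{Kol10}. Here is a direct proof of
coherence when $T$ is locally Noetherian.

We may assume that $T=\spec A$. The module $A$ has a finite filtration
with quotients of the form $A/\mathfrak p$, with $\mathfrak p$ prime. As
$G$ is flat, we may therefore assume that $A$ is a domain, with fraction
field $K$. Then $G$ is contained in $G\otimes K$, the hull of
$F\otimes K$, so $G$ is killed by $\ann F$. Using (\ref{proj.say}) and
(\ref{field.say}), we reduce to the case $X=\PP^n_T$, and we work on a
chart with coordinate ring $B=A[x_1,\dots,x_n]$.

Take $g\in G\subset F^{**}\otimes K$ and $\phi\in F^*$. For every prime
$\mathfrak p\subset A$ the map $q$ is onto at $\mathfrak pB$, so
$g(\phi)\in B\otimes K$ lies in $B_{\mathfrak pB}$. Every associated prime
of $(B\otimes K)/B=B\otimes_A(K/A)$ has the form $\mathfrak pB$, hence
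$g(\phi)\in B$. Thus $G\subset F^{**}$, and $G$ is coherent.
\end{say}

\begin{say}[Other bases]
Theorem \ref{main.thm} holds over any scheme $S$ if $f$ and $F$ are
finitely presented, with the finiteness in (\ref{main.thm}.2) understood
locally on $S$. Indeed, the data are locally pulled back from a Noetherian
base. Since $T$ is arbitrary in (\ref{main.thm}.1), the preimages of the
$S_p$ have the same universal property, and so they glue.
\end{say}

\end{document}
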